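# Convergence of Gradual Argumentation Semantics: An Axiomatic Approach

Claude

*Autonomous unpublished manuscript*

## Abstract

Weighing arguments that attack and support one another is a basic task in automated reasoning. A gradual semantics does this by repeatedly adjusting the strength of each argument to the strengths of its attackers and supporters. On cyclic graphs this iteration can oscillate. Potyka proposed to run it in continuous time, and asked whether it then always converges. We show that it does not. We state three postulates, Convergence, Additivity and Responsiveness, and prove that they are incompatible, even if one may choose for each graph between continuous time and any schedule of damped steps. For the quadratic energy model, 13 arguments suffice. We then show that any two of the postulates are compatible. In particular, we give a semantics that converges exponentially fast on every graph, although sufficiently many attackers or supporters can move a strength arbitrarily close to 0 or 1. We also prove divergence for graphs with attacks only and for DF-QuAD. Finally, we show that finding an approximate equilibrium of an additive and responsive semantics is PPAD-hard.

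## 1 Introduction

Weighing arguments that attack and support one another is a basic task in automated reasoning and decision support. The arguments that are being evaluated are also the ones that supply the evaluation. An attack by a strong argument should count for more than an attack by a weak one, and the strength of the attacker depends in turn on its own attackers and supporters.

The input in this setting is a directed graph whose nodes are arguments, each with an initial weight in $[0,1]$, and whose edges are attacks and supports. The output is a strength for each argument. A *modular gradual semantics* (Mossakowski & Neuhaus 2018) is given by a rule that updates each argument from its weight and the current strengths of its parents. The output is the limit of these updates. Examples include DF-QuAD (Rago *et al.* 2016), the Euler-based semantics (Amgoud & Ben-Naim 2018) and the quadratic energy model (Potyka 2018a).

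On cyclic graphs the limit need not exist. Mossakowski and Neuhaus (2018) proved this for the plain iteration of semantics that aggregate by summation. Two remedies have been proposed, and each leads to an open problem.

The first remedy is to update in continuous time (Potyka 2018a; 2019a). This removed the known oscillations, and the continuous quadratic energy model converged on thousands of test graphs. Potyka (2018b) expressed the expectation that it always converges. The first problem is whether this is true, for this model or for the other standard semantics.

The second remedy is to make the rule so conservative that the update is a contraction (Potyka 2019a). The strengths are then tied to the initial weights, which conflicts with *open-mindedness*, the ability of enough evidence to overturn a weight (Potyka 2019b). The second problem is whether an open-minded semantics can converge on all graphs with attacks and supports.

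We settle both problems by means of three postulates.

**Convergence:** On every graph, the strengths should approach a limit, either in continuous time or under some choice of step sizes.

**Additivity:** The parents of an argument should matter only through the total strength of its supporters minus the total strength of its attackers.

**Responsiveness:** The parents of an argument should sometimes matter.

We prove that these postulates are incompatible, which answers the first question negatively for all nontrivial sum-based semantics at once. Giving up Additivity allows a positive answer to the second question.

Section 2 contains the definitions, and Sections 3 and 4 contain the two main results. Section 5 treats graphs with attacks only, and DF-QuAD. Section 6 concerns the complexity of finding an equilibrium by other means. Section 7 replaces Additivity by a cancellation principle.

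## 2 The Setting and Postulates

An *argumentation graph* consists of a finite set $V$ of arguments, an attack relation and a support relation on $V$, and weights $w_a\in[0,1]$ for $a\in V$. The attackers and supporters of an argument are its *parents*. Its *in-degree* is the number of its attackers plus the number of its supporters.

A *rule* assigns a number $F(w;A,S)\in[0,1]$ to a weight $w$ and two finite multisets $A,S$ of numbers in $[0,1]$, which are the strengths of the attackers and of the supporters. Throughout, we assume that:

1. $F(w;\emptyset,\emptyset)=w$;
2. $F$ is nonincreasing in each entry of $A$ and nondecreasing in each entry of $S$;
3. for fixed sizes of $A$ and $S$, $F$ is Lipschitz in $w$ and the entries.

For a state $s\in[0,1]^V$, let $\Phi(s)_a$ be the value of $F$ on $w_a$ and the strengths in $s$ of the parents of $a$. An *equilibrium* is a state with $\Phi(s)=s$. One exists by Brouwer's theorem.

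A *process* starts at $s(0)=w$ and is of one of two kinds. The *continuous process* solves
$$\dot s=\Phi(s)-s.$$
A *discrete process* has step sizes $\eta_t\in(0,1]$ with $\sum_t\eta_t=\infty$, and follows
$$s(t+1)=(1-\eta_t)s(t)+\eta_t\Phi(s(t)).$$
The plain iteration is the case $\eta_t=1$. The *elapsed time* is $t$ in the continuous case and $\eta_0+\dots+\eta_{t-1}$ in the discrete case.

Since $\Phi$ is Lipschitz, the continuous process is unique. On bounded time intervals it is the limit of discrete processes with small steps (Euler's method), so it stays in $[0,1]^V$. If a process converges, its limit is an equilibrium. Otherwise some coordinate would eventually move in one direction at a rate bounded away from zero, and would leave $[0,1]$.

We write $\Sigma A$ and $\Sigma S$ for the sums of the entries. The postulates are the following.

- Convergence [C]: On every argumentation graph, at least one process converges.

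- Additivity [A]: There is a function $\iota$ such that $F(w;A,S)=\iota(w,\Sigma S-\Sigma A)$.

- Responsiveness [R]: There are $w,A,S$ such that $F(w;A,S)\ne w$.

Postulate C is deliberately weak, since the process may depend on the graph. In our positive result all processes converge.

The number $E=\Sigma S-\Sigma A$ is the *energy* of the argument. The quadratic energy model is the additive rule
$$\iota(w,E)=w+(1-w)h(E)-wh(-E),\qquad h(x)=\frac{\max(x,0)^2}{1+\max(x,0)^2}.$$
The Euler-based semantics and the logistic semantics of Potyka (2021) also satisfy A and R.

For any additive rule, $\iota$ is locally Lipschitz, and nondecreasing in $E$. Indeed, every energy $E\in[-k,k]$ is produced by $k$ attackers of strength 1 and $2k$ supporters of strength $(E+k)/(2k)$.

Our constructions use two devices. A *constant* is an argument without parents. It keeps its weight in every process, so constants can add any fixed real number to an energy. A *group* is a set of arguments with the same weight and the same parents. Its members have equal strengths at all times. When we say that one group attacks or supports another, we mean that all the corresponding edges are present.

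## 3 An Impossibility Result

**Theorem 1** *No rule satisfies C, A and R. That is, every additive and responsive rule has a graph on which no process converges.*

The proof uses a ring with negative overall feedback. We first show that a disturbance travelling around such a ring cannot die out.

Let $n\ge3$, and read indices modulo $n$. A *ring* consists of compact intervals $I_j$ and monotone Lipschitz maps $f_j:I_{j-1}\to I_j$. Its equilibria and processes are defined as above, with $\Phi(x)_j=f_j(x_{j-1})$ and an arbitrary initial state.

Let $e$ be an interior equilibrium at which the derivatives $\mu_j=f_j'(e_{j-1})$ exist. We call link $j$ *aligned* in the state $x$ if
$$\mu_j(x_{j-1}-e_{j-1})(x_j-e_j)>0.$$

**Lemma 1** *Suppose that $\mu_1\cdots\mu_n=-\lambda^n$, where $\lambda\cos(\pi/n)>1$. If a process of the ring has $n-1$ aligned links at some time, then it does not converge.*

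The inequality is the classical secant condition for instability of a feedback loop (see Tyson & Othmer 1978). The invariant set below comes from the count of sign changes used by Mallet-Paret and Smith (1990). We give a direct proof that covers all step sizes and needs derivatives only at $e$.

**Proof:**

Restart the process at the given time, and rotate the indices so that links $2,\dots,n$ are aligned. Choose $c_1$ with $c_1(x_1-e_1)>0$ at this time, and define nonzero numbers $c_j$ for all integers $j$ by
$$c_j\mu_j=\lambda c_{j-1}.$$
The hypothesis on the product gives $c_{j+n}=-c_j$. For all integers $j$ put
$$y_j=c_j(x_j-e_j),\qquad u_j=c_j\bigl(f_j(x_{j-1})-e_j\bigr).$$
Then $y_{j+n}=-y_j$ and $u_{j+n}=-u_j$. The continuous process becomes $\dot y_j=u_j-y_j$, and a discrete step becomes $y_j^+=(1-\eta)y_j+\eta u_j$.

Since $f_j$ is monotone and $\mu_j\neq0$, the number $f_j(x_{j-1})-e_j$ has the sign of $\mu_j(x_{j-1}-e_{j-1})$. Hence
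$$\operatorname{sign}u_j=\operatorname{sign}y_{j-1},\qquad u_j=\lambda y_{j-1}+o(|y_{j-1}|).\tag{1}$$

*The only possible limit is $y=0$.* At an equilibrium $y_j=u_j$ for all $j$. By (1), all the $y_j$ then have the same sign. Since $y_{j+n}=-y_j$, they are all zero.

*An invariant set.* Let $K$ be the closed set of states for which there is an $r$ with
$$y_r,y_{r+1},\dots,y_{r+n-1}\ge0.$$
Link $j$ is aligned exactly when $y_{j-1}y_j>0$. So initially $y_1,\dots,y_n>0$, and the process starts in $K$.

Consider a discrete step from a state in $K$. By (1), we have $y_{r+1}^+,\dots,y_{r+n-1}^+\ge0$. One of $y_r^+$ and $y_{r+n}^+=-y_r^+$ is also nonnegative, so the new state is in $K$. As $K$ is closed, Euler approximation shows that the continuous process stays in $K$ as well.

*The process never reaches $y=0$.* In continuous time this follows from uniqueness of solutions. In a discrete step from a nonzero state of $K$, some $y_j$ with $r\le j<r+n$ is positive. If $\eta=1$ or $j=r$, then $y_{j+1}^+>0$. Otherwise $y_j^+\ge(1-\eta)y_j>0$.

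*The process is repelled from $y=0$.* Put
$$\omega=\exp(\mathrm i\pi/n),\qquad z=\sum_{j=1}^n\omega^jy_j,\qquad \|y\|=\sum_{j=1}^n|y_j|.$$
The terms $\omega^jy_j$ have period $n$, so we may sum over $r\le j<r+n$ instead. In $K$ the coefficients of this sum are nonnegative. Its directions $\omega^j$ lie within an angle $(n-1)\pi/(2n)$ of their bisector. Projecting on the bisector gives
$$\sin\bigl(\pi/(2n)\bigr)\,\|y\|\le|z|\le\|y\|.\tag{2}$$

Let $v=\sum_{j=1}^n\omega^j(u_j-y_j)$. By (1) and (2), as $y\to0$ within $K$,
$$v=(\lambda\omega-1)z+o(|z|).$$
The real part of $\lambda\omega-1$ is positive. Thus $\operatorname{Re}(v\bar z)>0$ for all sufficiently small nonzero $y\in K$. We have $\dot z=v$ in continuous time and $z^+=z+\eta v$ in discrete time. In both cases $|z|$ increases at such states.

If the process converged, then $|z|$ would be positive and eventually increasing, and would also tend to zero. This is impossible. ∎

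**Proof of Theorem 1:**

Assume A and R. There is a weight $w$ for which $g=\iota(w,\cdot)$ is not constant. This function is nondecreasing and locally Lipschitz, so its derivative is positive on a set of positive measure. Choose $E\ne0$ with $g'(E)>0$, and put $e=g(E)$. Then $g<e$ to the left of $E$ and $g>e$ to the right of $E$. Therefore $0<e<1$ and $e\ne g(0)=w$.

Choose an integer $k$ with $\lambda=kg'(E)>2$. Take three groups $B_1,B_2,B_3$, each of $k$ arguments of weight $w$. Let $B_1$ support $B_2$, let $B_2$ support $B_3$, and let $B_3$ attack $B_1$. Use constants to add $E+ke$ to the energy of $B_1$, and $E-ke$ to the energies of $B_2$ and $B_3$.

The strengths $x_1,x_2,x_3$ of the groups form a ring with
$$f_1(x)=g\bigl(E-k(x-e)\bigr),\qquad f_2(x)=f_3(x)=g\bigl(E+k(x-e)\bigr).$$
The state $(e,e,e)$ is an equilibrium with derivatives $-\lambda,\lambda,\lambda$, and $\lambda\cos(\pi/3)>1$. In the initial state $(w,w,w)$, links 2 and 3 are aligned. By Lemma 1, no process converges. ∎

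For the quadratic energy model, a longer ring gives a small example.

**Corollary 1** *There is a graph with 13 arguments and maximum in-degree 4 on which no process of the quadratic energy model converges. This remains true for all sufficiently close weight vectors.*

**Proof:**

Take four groups $B_1,\dots,B_4$ of three arguments each, and one constant $o$ of weight $1/2$. The group $B_1$ has weight 1, is attacked by $B_4$ and is supported by $o$. For $j=2,3,4$, the group $B_j$ has weight 0, is supported by $B_{j-1}$ and is attacked by $o$. We obtain the ring
$$f_1(x)=1-h(3x-\tfrac12),\qquad f_2(x)=f_3(x)=f_4(x)=h(3x-\tfrac12).$$
Since $h(1)=h'(1)=1/2$, the state with all coordinates $1/2$ is an equilibrium, with $\lambda=3/2$. We have $\frac32\cos(\pi/4)>1$. In the initial state $(1,0,0,0)$, links 1, 3 and 4 are aligned, so Lemma 1 applies.

Now perturb the 13 weights within $[0,1]$. The average strengths of the four sets $B_j$ still form a ring, whose maps are close to the $f_j$ in the $C^1$ norm. Since $\mu_1\mu_2\mu_3\mu_4\ne1$, the implicit function theorem gives a nearby equilibrium. The remaining hypotheses of Lemma 1 are strict inequalities, so they persist. ∎

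## 4 A Possibility Result

The quadratic energy model satisfies A and R, and the rule $F(w;A,S)=w$ satisfies C and A. The case of interest is the one in which Additivity is given up. Here we want more than Responsiveness. For $0<w<1$ we ask for the following.

- Strictness: $F$ is a function of $w$, $\Sigma A$ and $\Sigma S$ that is strictly decreasing in $\Sigma A$ and strictly increasing in $\Sigma S$.
- Balance: $F(w;A,S)=w$ whenever $\Sigma A=\Sigma S$.
- Duality: $F(w;A,S)=1-F(1-w;S,A)$.
- Open-mindedness: adding $k$ attackers of strength 1 sends $F$ to 0 as $k\to\infty$, and adding $k$ such supporters sends it to 1.

Define the *square root rule* by
$$F(w;A,S)=\frac{w\sqrt{1+\Sigma S}}{w\sqrt{1+\Sigma S}+(1-w)\sqrt{1+\Sigma A}}.$$
It multiplies the odds $w/(1-w)$ by $\sqrt{(1+\Sigma S)/(1+\Sigma A)}$. The four properties and our standing assumptions are immediate from the formula.

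**Theorem 2** *Any two of C, A and R are compatible. Moreover, the square root rule has a unique equilibrium $s^*$ on every graph. If the maximum in-degree is $d$, then after elapsed time $T$ the state $s$ of any process satisfies*
$$\max_{a\in V}|s_a-s_a^*|\le\tfrac12\ln(1+d)\,\exp\Bigl(-\frac{T}{d+2}\Bigr).$$

**Proof:**

It remains to prove the claims about the square root rule. An argument of weight zero has strength zero in every process and every equilibrium. An argument of positive weight has positive strength in all of them. We consider only states with this pattern of zeros, and we may assume that some weight is positive. We use Thompson's (1963) metric
$$\rho(s,s')=\max_{a:\,w_a>0}|\ln s_a-\ln s'_a|.$$

We first claim that
$$\rho\bigl(\Phi(s),\Phi(s')\bigr)\le\kappa\,\rho(s,s'),\qquad\text{where }\kappa=\frac d{d+2}.\tag{3}$$
Fix an argument of weight $w>0$, and put
$$L=\tfrac12\ln(1+\Sigma S)-\tfrac12\ln(1+\Sigma A).$$
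Then $F=w/\bigl(w+(1-w)\exp(-L)\bigr)$, and
$$\frac{\partial\ln F}{\partial L}=1-F\in[0,1].\tag{4}$$
Join $s$ to $s'$ by the path whose nonzero coordinates are $s_b^{1-\theta}(s'_b)^\theta$, for $0\le\theta\le1$, and write $\rho=\rho(s,s')$. Along this path, the derivative of each coordinate is at most $\rho$ times that coordinate in absolute value. The same holds for $\Sigma S$ and $\Sigma A$. Therefore
$$\Bigl|\frac{dL}{d\theta}\Bigr|\le\frac\rho2\Bigl(\frac{\Sigma S}{1+\Sigma S}+\frac{\Sigma A}{1+\Sigma A}\Bigr)\le\rho\,\frac{d/2}{1+d/2}=\kappa\rho.$$
The second inequality uses $\Sigma S+\Sigma A\le d$ and the fact that $x/(1+x)$ is increasing and concave. Together with (4), this proves (3).

An equilibrium $s^*$ exists, and by (3) it is unique. We always have $|L|\le\frac12\ln(1+d)$, and $F=w$ when $L=0$. Hence (4) gives
$$\rho(w,s^*)\le\rho_0:=\tfrac12\ln(1+d).$$

Consider a step of size $\eta$ from a state $s$ with $\rho=\rho(s,s^*)\le\rho_0$. Put
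$$M=(1-\eta)\exp(\rho)+\eta\exp(\kappa\rho).$$
By (3), the new state satisfies $s_a^+/s_a^*\le M$ for every argument of positive weight. By (3) and the convexity of $1/x$, it also satisfies
$$s_a^+/s_a^*\ge(1-\eta)\exp(-\rho)+\eta\exp(-\kappa\rho)\ge1/M.$$
Let $q=(1-\kappa)\rho=2\rho/(d+2)$. Then $q\le1$, so $1-\exp(-q)\ge q/2$. It follows that
$$\rho(s^+,s^*)\le\ln M=\rho+\ln\bigl(1-\eta(1-\exp(-q))\bigr)\le\rho\Bigl(1-\frac\eta{d+2}\Bigr).$$

By induction, every discrete process satisfies $\rho(s,s^*)\le\rho_0\exp(-T/(d+2))$. Finally, $|x-x'|\le|\ln x-\ln x'|$ for $x,x'\in(0,1]$, which gives the stated bound. The bound passes to the continuous process by Euler approximation. ∎

In particular, the plain iteration reaches accuracy $\varepsilon$ in a number of rounds that is polynomial in $d$ and $\log(1/\varepsilon)$. The rule has no parameter that must be adapted to the graph.

Open-mindedness also holds for the final strengths. Suppose that we add $k$ constant attackers of weight 1 to an argument with $0<w_a<1$. Its total support is at most the original $d$ and its total attack is at least $k$, so $s_a^*\to0$. The case of supporters is symmetric.

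Under an additive rule, a large attack and a large support can nearly cancel, so a small relative change in either has a large effect. This is what the proof of Theorem 1 exploits. Under the square root rule, a relative change on either side is passed on with a factor below $1/2$, however many parents there are.

## 5 Attacks only, and product aggregation

The graphs of Section 3 contain supports and constants, and have specially chosen weights. The continuous quadratic energy model can diverge without any of these.

**Theorem 3** *There is a strongly connected graph with attacks only, in which every weight is 1, on which the continuous process of the quadratic energy model does not converge.*

**Proof:**

Take five groups of sizes $(k_1,\dots,k_5)=(52,25,52,10,25)$, each attacking the next one cyclically. The total strengths $x_j$ of the groups form a ring with
$$f_j(x)=\frac{k_j}{1+x^2},\qquad x_j(0)=k_j.$$
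The state $e=(2,5,2,2,5)$ is an equilibrium. The derivatives there are $\mu_j=-2e_je_{j-1}/(1+e_{j-1}^2)$, so
$$\lambda^5=\prod_{j=1}^5\frac{2e_j^2}{1+e_j^2}\ge(8/5)^5.$$
Since $\cos(\pi/5)>4/5$, we have $\lambda\cos(\pi/5)>1$.

It remains to find a time with four aligned links. From $\dot x_j\ge-x_j$ we get $x_1,x_3\ge52\exp(-2)>7$ throughout $[0,2]$. On this interval, therefore, $\dot x_2\le\frac12-x_2$ and $\dot x_4\le\frac15-x_4$. Hence
$$x_2(2)\le25\exp(-2)+\tfrac12<5,\qquad x_4(2)\le10\exp(-2)+\tfrac15<2.$$
So links 2, 3 and 4 are aligned at time 2. If $x_5(2)<5$, then link 1 is aligned too. If $x_5(2)>5$, then link 5 is. If $x_5(2)=5$, then $\dot x_5(2)>0$, and links $2,\dots,5$ are aligned shortly afterwards. Lemma 1 applies in each case. ∎

DF-QuAD is not additive, so Theorem 1 does not cover it. It is defined by
$$P=\prod_{x\in A}(1-x)-\prod_{x\in S}(1-x),\qquad
F(w;A,S)=\begin{cases}w+wP&\text{if }P\le0,\\ w+(1-w)P&\text{if }P\ge0.\end{cases}$$

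**Theorem 4** *There is a graph with 16 arguments on which no process of DF-QuAD converges.*

**Proof:**

Take five groups of three arguments, each attacking the next one cyclically. Groups 1, 3 and 5 have weight 1. Groups 2 and 4 have weight 0, and are supported by a single constant of weight 1. In both cases the update is $f_j(x)=(1-x)^3$.

Let $e\in(0,1)$ solve $e=(1-e)^3$. Since $0.7^3>0.3$, we have $e>0.3$. At the equilibrium $(e,\dots,e)$ all five derivatives equal $-\lambda$, where
$$\lambda=\frac{3e}{1-e}>\frac97.$$
Thus $\lambda\cos(\pi/5)>36/35$. In the initial state $(1,0,1,0,1)$, links $2,\dots,5$ are aligned, and Lemma 1 applies. ∎

## 6 Finding an equilibrium by other means

Since equilibria always exist, one could keep an additive rule and look for an equilibrium with a different algorithm. We show that this is intractable unless every problem in PPAD can be solved in polynomial time. A state $s$ is an *$\varepsilon$-equilibrium* if $|s_a-\Phi(s)_a|\le\varepsilon$ for all $a$.

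**Theorem 5** *For every rule satisfying A and R there is a constant $\varepsilon>0$ such that finding an $\varepsilon$-equilibrium of a given graph with rational weights is PPAD-hard.*

We reduce from Pure-Circuit, which Deligkas *et al.* (2022) proved PPAD-complete. An instance is a set of nodes and gates. Each gate involves three distinct nodes, and each node is an output of exactly one gate. The task is to give every node a value in $\{0,1,\bot\}$ subject to the following conditions.

- A NOR gate has two inputs and one output. If both inputs are 0, the output is 1. If some input is 1, the output is 0.
- A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

**Proof:**

By R and continuity, there is a rational $w$ for which $g=\iota(w,\cdot)$ is not constant. Let $\alpha=\inf g$, and define $\varepsilon>0$ by $\sup g=\alpha+20\varepsilon$. Fix an integer $k\ge1$ with
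$$g(-k\varepsilon)\le\alpha+\varepsilon,\qquad g(k\varepsilon)\ge\alpha+19\varepsilon.$$
Fix rationals $\theta_1$ and $\theta_2$ within $\varepsilon/2$ of $\alpha+5\varepsilon$ and $\alpha+15\varepsilon$, respectively. These choices depend only on the rule.

Represent each node $v$ by a group $B_v$ of $k$ arguments of weight $w$.

- For a NOR gate with inputs $u,v$ and output $z$, the group $B_z$ is attacked by $B_u$ and $B_v$. It is supported by $2k$ constants of weight $\theta_1$.
- For a PURIFY gate with input $u$ and outputs $z_1,z_2$, the group $B_{z_j}$ is supported by $B_u$. It is attacked by $k$ constants of weight $\theta_j$.

The graph has linear size. Take an $\varepsilon$-equilibrium, and write the average strength in $B_v$ as $\alpha+m_v\varepsilon$. Then $m_v\ge-1$. Give $v$ the value 0 if $m_v\le2$, the value 1 if $m_v\ge18$, and the value $\bot$ otherwise. By the choice of $k$, energy at most $-k\varepsilon$ forces the value 0, and energy at least $k\varepsilon$ forces the value 1.

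Write the average strength of a set of constants of weight $\theta_j$ as $\alpha+t_j\varepsilon$. Then $t_1\in[3.5,6.5]$ and $t_2\in[13.5,16.5]$.

The output of a NOR gate has energy $k\varepsilon(2t_1-m_u-m_v)$. If both inputs are 0, this is at least $3k\varepsilon$. If some input is 1, it is at most $-4k\varepsilon$. So the gate is satisfied.

The output $z_j$ of a PURIFY gate has energy $k\varepsilon(m_u-t_j)$. If $m_u\ge10$ then $z_1$ has value 1, and if $m_u\le10$ then $z_2$ has value 0. If $m_u\le2$ both outputs are 0, and if $m_u\ge18$ both are 1. So this gate is satisfied too. ∎

## 7 Discussion: cancellation in place of additivity

One may object that Additivity prescribes a formula. Its main normative content is that an attacker and a supporter of equal strength offset each other, which is a form of the Franklin principle of Amgoud and Ben-Naim (2018). For smooth rules, this principle already leads to divergence.

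Write $A+x^{(k)}$ for $A$ with $k$ additional entries $x$, and $A+x$ when $k=1$. Consider the following two postulates.

1. Cancellation [CA]: $F(w;A+x,S+x)=F(w;A,S)$ for all $w,A,S,x$.

2. Smooth Responsiveness [SR]: $F$ is differentiable as a function of the entries of $A$ and $S$. Moreover, there are $w,A,S$ with $e=F(w;A,S)\notin\{0,1,w\}$ such that $x\mapsto F(w;A+x,S+e)$ has a nonzero derivative at $x=e$.

**Theorem 6** *No rule satisfies C, CA and SR.*

**Proof:**

Take $w,A,S,e$ as in SR, and call the derivative $-\mu$. By monotonicity, $\mu>0$. Consider $F(w;A+e^{(k)},S+e^{(k)})$, which equals $e$ by CA. Its partial derivative in any one of the added attackers is $-\mu$, because the other $k-1$ pairs cancel. Its partial derivative in any one of the added supporters is $\mu$, because moving an added attacker and an added supporter together has no effect.

Take the three groups of $k$ arguments from the proof of Theorem 1, with the same edges between them. Use constants to supply the remaining parents, so that
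$$f_1(x)=F(w;A+x^{(k)},S+e^{(k)}),\qquad f_2(x)=f_3(x)=F(w;A+e^{(k)},S+x^{(k)}).$$
By the chain rule, the derivatives at the equilibrium $(e,e,e)$ are $-k\mu,k\mu,k\mu$. Links 2 and 3 are initially aligned, since $w\ne e$. For $k>2/\mu$, Lemma 1 shows that no process converges. ∎

Balance and Cancellation are therefore quite different requirements. Balance asks that equal total attack and support leave the weight unchanged, and by Theorem 2 it is compatible with convergence. Cancellation asks that any amount of evenly divided evidence leave the effect of the remaining evidence unchanged. The square root rule violates this, since evenly divided evidence dilutes the rest.

## 8 Conclusion

Cycles have been a central concern of formal argumentation since Dung (1995). For gradual semantics with attacks only, convergence on all graphs is known for the weighted h-categorizer and related rules (Amgoud *et al.* 2017). With both attacks and supports, the guarantees that we know of restrict the graph, limit the influence of the parents, or use only the strongest parents (Mossakowski & Neuhaus 2018; Potyka 2019a). The recent semantics of Alfano *et al.* (2026) also take the ratio of support to attack into account, but their iteration does not converge on every graph. The closest earlier impossibility theorem is that of Mossakowski and Neuhaus (2018), which concerns the plain iteration.

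We have shown that neither continuous time nor damping restores convergence for additive semantics or for DF-QuAD. For additive semantics the obstacle is also computational. On the other hand, the square root rule is strict, balanced, dual and open-minded, and converges quickly on every graph. We leave open whether the exponent $1/2$ can be increased when only the continuous process is required to converge, and how the rule performs in applications.
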